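\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Gauss}{\mathsf{N}}
\newcommand{\beff}{\beta_{\mathrm{eff}}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\begin{document}

\title{A short proof of delocalization for solid-on-solid models
with arbitrary boundary data}
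\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ott and Schweiger proved that at high temperature the two-dimensional
integer-valued $p$-SOS models, $0<p\le2$, fluctuate at least as much as a
Gaussian free field, whatever the domain and the boundary data. We give a short
and self-contained proof. The multipole expansion of Fröhlich and Spencer is
replaced by repeated use of one fact: a Gaussian variable of large variance is
almost uniform modulo one. The proof also gives the optimal power of the
temperature, and a bound on exponential moments that requires no symmetry.
\end{abstract}

\section{Introduction and results}

\subsection{Integer-valued interfaces and roughening}

The boundary between two coexisting phases of a three-dimensional system is
often modelled by a random function $\phi:\Z^2\to\Z$ whose gradients are
penalized. If the heights were real, such a surface would be expected to
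fluctuate like a Gaussian free field (GFF) at every temperature. Integer heights
can prevent this: with flat boundary data the surface is rigid at low
temperature \cite{BW82}. Fröhlich and Spencer \cite{FS81} showed that the
logarithmic fluctuations return at high temperature. This note is about proving
that second fact simply, in a form that does not depend on the boundary data.

\subsection{\texorpdfstring{$p$-SOS models}{p-SOS models}}

Let $\Lambda\subset\Z^2$ be finite, let $p,\beta>0$, and let
$\xi,\zeta\in\R^{\Z^2}$. The $p$-SOS model with boundary data $\xi$ and fiber
shifts $\zeta$ is the probability measure
$\mu=\mu^{p,\xi,\zeta}_{\Lambda;\beta}$ on
\[
 \{\phi\in\R^{\Z^2}:\ \phi_i\in\zeta_i+\Z\text{ for }i\in\Lambda,\quad
 \phi_i=\xi_i\text{ for }i\notin\Lambda\}
\]
given by
\[
 \mu(\phi)\propto\exp\Big(-\beta\sum_{\{i,j\}}|\phi_i-\phi_j|^p\Big).
\]
The sum runs over the nearest-neighbour edges that meet $\Lambda$. All
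polynomial moments of $\mu$ are finite. One obtains the solid-on-solid model for
$p=1$ and the integer-valued GFF for $p=2$, and an affine $\xi$ imposes a tilt.

The method of \cite{FS81} is a multiscale expansion into ensembles of charges.
It is explained in \cite{KP17} and adapted to Dirichlet boundary conditions in
\cite{W19}. Garban and Sepúlveda \cite{GS24} extended it to the GFF with shifted
fibers, and Ott and Schweiger \cite{OS25} to all $0<p\le2$ and all $\xi,\zeta$.
For $p=1$, delocalization at arbitrary tilt had been obtained earlier, without a
rate, in \cite{LO24}.

At zero tilt there are other routes. Percolation arguments give qualitative
delocalization \cite{L22,AHPS21,vEL23}, which the dichotomy theorem of
\cite{L23} makes logarithmic. For $p=2$ there is also a renormalization group
analysis \cite{BPR24}. Recently Dario, van Engelenburg and Garban \cite{DvEG26}
gave another proof of a quantitative rough phase for all $0<p\le 2$. They work
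with zero boundary data, using correlation inequalities and height functions in
a percolation environment. As far as we know, every previous proof of a
comparison with the GFF that is uniform in $\xi$ and $\zeta$ rests on the
expansion of \cite{FS81}.

\subsection{Main results}

Write $\Delta_\Lambda$ for the positive definite Dirichlet Laplacian of
$\Lambda$.

\begin{theorem}\label{thm:main}
There is $\beta_1\in(0,1)$ with the following property. Let $0<p\le2$ and
$0<\beta\le\beta_1$, and put $\beff=(\beta/\beta_1)^{2/p}$. Then for every
finite $\Lambda\subset\Z^2$, all $\xi,\zeta\in\R^{\Z^2}$ and all
$f\in\R^\Lambda$,
\begin{align}
 \Var_\mu(f\cdot\phi)&\ge\frac1{\beff}\,f\cdot\Delta_\Lambda^{-1}f,
 \label{eq:var}\\
 \mu\big(e^{f\cdot\phi}\big)&\ge
 \exp\Big(\mu(f\cdot\phi)+\frac1{2\beff}\,f\cdot\Delta_\Lambda^{-1}f\Big).
 \label{eq:exp}
\end{align}
The left-hand side of \eqref{eq:exp} is allowed to be infinite.
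\end{theorem}

This contains all of \cite[Theorem 1.1]{OS25}. Indeed, for
$\beta<\beta_0:=\beta_1^2$ we have $\beff\le\beta/\beta_1\le\beta^{1/2}$, which
is the polynomial bound stated there. The exponential bound in \cite{OS25} is
\eqref{eq:exp} without the term $\mu(f\cdot\phi)$, under the hypotheses
\[
 \Lambda=-\Lambda,\qquad f_i=f_{-i},\qquad \xi_i=-\xi_{-i},\qquad
 \zeta_i=-\zeta_{-i}.
\]
In that case the map $(\phi_i)\mapsto(-\phi_{-i})$ preserves $\mu$ and changes
the sign of $f\cdot\phi$, so $\mu(f\cdot\phi)=0$. The further restriction in
\cite{OS25} to $p>1$, or to $p=1$ and small $f$, is not needed.

For $\Lambda=\{-N,\dots,N\}^2$ and $f=\one_{\{0\}}$, \eqref{eq:var} gives
$\Var_\mu(\phi_0)\ge c\,\beff^{-1}\ln N$. The exponent $2/p$ cannot be improved,
as one sees when $\Lambda$ is a single site.

\subsection{Main ideas of the proof}

At high temperature the $p$-SOS measure is an exact mixture of integer-valued
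GFFs. These all have the same constant conductances, and differ only by an
external field. It is therefore enough to treat the Gaussian model at one
temperature, uniformly in the field. As observed in \cite{GS24}, its covariance
can be read off from the Hessian of $\ln\Theta$, where $\Theta$ is the density
of a real-valued GFF taken modulo one. We have to show that this Hessian is not
too negative.

Suppose that the GFF contains an independent summand $X\one_I$, where
$I\subset\Lambda$ and $X$ is a Gaussian variable of large variance. Modulo one,
the law of $X$ is a multiple of the uniform law plus a small positive remainder.
Thus $\Theta$ splits into a part that is exactly invariant in the direction
$\one_I$, and a part that is positive and pointwise much smaller. We call this
splitting a test of $I$, which is passed in the first part and failed in the
second.

We first test every site. We then group the few sites that failed into islands,
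test those, and continue on larger and larger scales. For large islands the GFF
has no summand $X\one_I$ to spare. However, thanks to the invariances already
gained, $\one_I$ may be replaced by a slowly varying function $u_I$, and in two
dimensions such a function has small energy. In the end $\Theta$ is a sum of
positive terms, each invariant along the indicators of many sets, most of which
are single sites. These invariances absorb almost all of any given direction,
and the Hessian bound follows.

The argument remains multiscale, but it needs no charge ensembles, square
coverings, analytic extension of the potential, complex translations or
expansion of renormalized activities. Beyond elementary probability and linear
algebra, it uses only basic Fourier series and the existence of positive stable
laws.

Several ingredients have a history. Logarithmic spin waves that are kept
constant near smaller objects are central in \cite{FS81}, and a fixed sequence
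of rapidly growing scales was used for the Coulomb gas in \cite{MKP90}. Cleaning
a sparse random set by removing islands of increasing rank goes back to Gács
\cite{G01}; our definition follows \cite[Section 9]{DRS12}. Splitting off a
uniform component is Doeblin's classical device. Smoothing the integer
constraint with white noise taken from the covariance is also the first step of
\cite{BPR24}. Finally, the representation of $e^{-\beta|x|^p}$ by Gaussians of
random variance is used in \cite{AHPS21,DvEG26}. We add a deconvolution step
that removes the randomness of the conductances.

\medskip

Section~\ref{sec:technical} states the Gaussian estimate.
Section~\ref{sec:islands} constructs the decomposition of $\Theta$, and
Section~\ref{sec:bound} derives the estimate from it. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:SOS}. The two appendices contain the proofs of two
elementary lemmas.

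\section{Main technical result}\label{sec:technical}

\subsection{General notations}

For $i\in\Z^2$, $|i|$ is the supremum norm, and $\dist$ and $\diam$ refer to
this norm, with $\dist(\cdot,\varnothing)=\infty$. Elements of $\R^\Lambda$ are
extended by zero to $\Z^2$. We write $\norm{u}^2=u\cdot u$ and
\[
 \norm{\nabla u}^2=\sum_{\{i,j\}\text{ edge}}(u_i-u_j)^2=u\cdot\Delta_\Lambda u,
 \qquad G=\Delta_\Lambda^{-1}.
\]
Symmetric matrices are compared as quadratic forms. Since
$\Delta_\Lambda\le8\,\Id$, we have $\Id\le8G$. For a matrix $\Gamma\ge0$,
$\Gauss_\Gamma$ is the centred Gaussian measure on $\R^\Lambda$ with covariance
$\Gamma$. The derivative in the direction $v\in\R^\Lambda$ is $\partial_v$. The
letter $C$ stands for absolute constants.

We fix a sufficiently large absolute constant $L_0$, and set for $k\ge0$
\[
 L_{k+1}=L_k^{3/2},\qquad r_k=L_k^{5/4},\qquad \varepsilon_k=L_k^{-13}.
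\]
Inequalities such as $40r_k\le L_{k+1}$, which hold for all $k$ once $L_0$ is
large, are used without comment.

\subsection{The Gaussian model}

For $T>0$ and $h\in\R^\Lambda$, let $\gamma_h$ be the probability measure on
$\Z^\Lambda$ with
\[
 \gamma_h(n)\propto\exp\Big(-\frac1{2T}\norm{\nabla n}^2+h\cdot n\Big).
\]

\begin{theorem}\label{thm:gauss}
There is an absolute constant $T\ge8$ such that for every finite
$\Lambda\subset\Z^2$ and all $h,f\in\R^\Lambda$,
\[
 \Var_{\gamma_h}(f\cdot n)\ge\frac T2\,f\cdot Gf.
\]
\end{theorem}

On squares, and up to the constant, this is \cite[Theorem 1.8]{GS24}. We prove
it from scratch. Let $\Theta$ be the $\Z^\Lambda$-periodization of the density
of $\Gauss_{TG}$, so that
\[
 \Theta(\eta)\propto\sum_{n\in\Z^\Lambda}e^{-\norm{\nabla(\eta-n)}^2/2T}
 =e^{-\norm{\nabla\eta}^2/2T}\sum_{n\in\Z^\Lambda}
 e^{-\norm{\nabla n}^2/2T+n\cdot\Delta_\Lambda\eta/T}.
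\]
For $\eta=TGh$ and $\sigma=Gf$, differentiating twice gives
\[
 \partial_\sigma^2\ln\Theta(\eta)
 =-\frac1T\norm{\nabla\sigma}^2+\frac1{T^2}\Var_{\gamma_h}(f\cdot n),
 \qquad \norm{\nabla\sigma}^2=f\cdot Gf.
\]
Theorem~\ref{thm:gauss} is therefore equivalent to
\begin{equation}\label{eq:goal}
 \partial_\sigma^2\ln\Theta(\eta)\ge-\frac1{2T}\norm{\nabla\sigma}^2
 \qquad\text{for all }\eta,\sigma\in\R^\Lambda.
\end{equation}

\section{Islands and renormalization}\label{sec:islands}

\subsection{Islands and histories}

We describe a procedure that removes the sites of $\Lambda$ in stages
$k=0,1,\dots$. Let $A_k$ be the set of sites present at the start of stage $k$,
with $A_0=\Lambda$.
\begin{itemize}
\item The \emph{islands of rank $0$} are the singletons $I=\{z_I\}\subset\Lambda$.
The \emph{box} of such an island is $Q_I=I$.
\item For $k\ge1$, an \emph{island of rank $k$} is a non-empty set $I\subset A_k$
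with
\[
 \diam I\le2L_k,\qquad \dist(I,A_k\setminus I)>L_{k+1}/4.
\]
Its \emph{box} is $Q_I=\{i\in\Z^2:|i-z_I|\le r_k\}$, where $z_I$ is the
lexicographically first site of $I$.
\end{itemize}
An island always comes with its rank, which is also called the rank of its box.
Note that $Q_I\cap A_k=I$. If $I,I'$ are islands of rank $k\ge1$ and
$j\in I'\setminus I$, then $\dist(j,I)>\diam I'$. Distinct islands of rank $k$
are thus disjoint, and hence more than $L_{k+1}/4$ apart. It follows that
\begin{equation}\label{eq:sep}
 \dist(Q_I,Q_{I'})>L_{k+1}/5
 \qquad\text{for distinct islands $I,I'$ of rank $k\ge1$.}
\end{equation}

An island is \emph{grounded} if $Q_I\not\subset\Lambda$. At stage $k$, the
islands of rank $k$ that are not grounded are \emph{tested} one at a time, in the
lexicographic order of the sites $z_I$. For now, a test is just a choice between
two outcomes, \emph{pass} ($+$) and \emph{fail} ($-$). We obtain $A_{k+1}$ from
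$A_k$ by removing the islands of rank $k$ that are grounded or have passed.

A \emph{history} $\omega$ is a list of the outcomes up to some point of the
procedure. It determines which island is tested next, and it is \emph{complete}
if no test remains. Once $k\ge1$ and $L_k\ge\diam\Lambda$, the set $A_k$ is
empty or is a grounded island. So there are finitely many histories, and in a
complete history the removed islands form a partition of $\Lambda$. We set
\[
 V_\omega=\operatorname{span}\{\one_J:\ J\text{ has passed in }\omega\}
 \subset\R^\Lambda.
\]

\subsection{Spin waves}

For an island of rank $0$, put $u_I=\one_I$. For higher ranks we use the
following lemma, which is where the dimension matters. Its proof is in
Appendix~\ref{app:waves}.

\begin{lemma}\label{lem:waves}
For each tested island $I$ of rank $k\ge1$ there is $u_I\in\R^\Lambda$,
depending only on $I$ and on the boxes of lower rank, such that
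\begin{enumerate}[label=(\alph*)]
\item $u_I=1$ on $I$, and $u_I(i)=0$ if $|i-z_I|\ge r_k/2$;
\item $u_I$ is constant on every box of rank less than $k$;
\item $\norm{\nabla u_I}^2\le C_1/\ln L_k$, where $C_1$ is an absolute constant.
\end{enumerate}
\end{lemma}

We now fix
\[
 T=16\ln L_0+2C_1.
\]
For a tested island $I$ of rank $k\ge0$, let
$\Gamma_I=(\ln L_k)\,u_Iu_I^{\top}$. This is the covariance of $Xu_I$ when $X$
is a real Gaussian variable of variance $\ln L_k$.

\begin{corollary}\label{cor:waves}
For every history $\omega$,
\begin{equation}\label{eq:budget}
 \frac T{16}\,\Id+\sum_{I\text{ tested in }\omega}\Gamma_I\le TG.
\end{equation}
Moreover, if $I$ is the island tested next after $\omega$, then
$u_I-\one_I\in V_\omega$.
\end{corollary}

\begin{proof}
Consider the tested islands of positive rank. By (a), $\nabla u_I$ is supported
on edges with both endpoints in $Q_I$. These gradients have disjoint supports,
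by \eqref{eq:sep} for equal ranks and by (b) for different ranks. As
$f\cdot u_I=\nabla Gf\cdot\nabla u_I$, property (c) and Bessel's inequality give
\[
 \sum_I f\cdot\Gamma_If
 \le C_1\sum_I\frac{(\nabla Gf\cdot\nabla u_I)^2}{\norm{\nabla u_I}^2}
 \le C_1\norm{\nabla Gf}^2=C_1\,f\cdot Gf.
\]
The remaining terms on the left of \eqref{eq:budget} add up to at most
$(T/16+\ln L_0)\Id\le(T/2+8\ln L_0)G$. This proves \eqref{eq:budget}.

Now let the next island $I$ have rank $k$. The set $\Lambda$ is the disjoint
union of $A_k$ and the islands $J$ removed at earlier stages. On $A_k$ we have
$u_I=\one_I$, because $Q_I\cap A_k=I$. For each such $J$, the function $u_I$ is
constant on $Q_J\supset J$. If $J$ is grounded the constant is zero, since $u_I$
vanishes outside $\Lambda$. Otherwise $J$ has passed. Hence
$u_I-\one_I\in V_\omega$.
\end{proof}

\subsection{Positive decomposition}

\begin{lemma}\label{lem:decomp}
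There are smooth functions $\Theta_\omega:\R^\Lambda\to(0,\infty)$, indexed by
the histories, such that $\Theta_\varnothing=\Theta$ and the following hold.
\begin{enumerate}[label=(\roman*)]
\item If the island tested next after $\omega$ has rank $k$, then
\[
 \Theta_\omega=\Theta_{\omega+}+\Theta_{\omega-},\qquad
 \Theta_{\omega-}\le\varepsilon_k\Theta_\omega.
\]
\item $\Theta_\omega$ is invariant under translations by elements of $V_\omega$.
\item $\partial_v^2\ln\Theta_\omega\ge-\frac{16}T\norm v^2$ for all
$v\in\R^\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo one, a centred Gaussian variable of variance $\ln L_k$ has density
\[
 \theta_k(t)=1+2\sum_{q\ge1}L_k^{-2\pi^2q^2}\cos(2\pi qt).
\]
Since $2\pi^2>13$, we have $|\theta_k-1|\le\varepsilon_k/2$. We can therefore
write
\begin{equation}\label{eq:split}
 \theta_k=\theta_k^++\theta_k^-,\qquad
 \theta_k^+\equiv1-\varepsilon_k/2,\qquad
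 0\le\theta_k^-\le\varepsilon_k\theta_k.
\end{equation}

Let $F_\varnothing$ be the $\Z^\Lambda$-periodization of the density of
$\Gauss_{(T/16)\Id}$. If the island $I$ tested next after $\omega$ has rank $k$,
define
\[
 F_{\omega\pm}(\eta)=\int_0^1\theta_k^\pm(t)\,F_\omega(\eta+t\one_I)\,dt.
\]
All these functions are smooth, positive and $\Z^\Lambda$-periodic. Set
\[
 \Theta_\omega=\Gauss_{\Gamma_\omega}*F_\omega,\qquad
 \Gamma_\omega=TG-\frac T{16}\,\Id-\sum_{I\text{ tested in }\omega}\Gamma_I.
\]
This makes sense because $\Gamma_\omega\ge0$ by \eqref{eq:budget}, and clearly
$\Theta_\varnothing=\Theta$.

Since $\theta_k^+$ is constant and $F_\omega$ is periodic, $F_{\omega+}$ is
invariant under translations by $\R\one_I$. Convolutions preserve such
invariances. So $F_\omega$ and $\Theta_\omega$ are invariant under $V_\omega$,
which gives (ii).

For (i), let $X$ be a centred Gaussian variable of variance $\ln L_k$. Using
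first $u_I-\one_I\in V_\omega$ and then periodicity, we get
\[
 (\Gauss_{\Gamma_I}*F_\omega)(\eta)
 =\bbE F_\omega(\eta+Xu_I)
 =\bbE F_\omega(\eta+X\one_I)
 =F_{\omega+}(\eta)+F_{\omega-}(\eta).
\]
By \eqref{eq:split}, also
$F_{\omega-}\le\varepsilon_k\,\Gauss_{\Gamma_I}*F_\omega$. Convolving both
relations with $\Gauss_{\Gamma_\omega-\Gamma_I}$ gives (i).

Finally, by construction
$\Theta_\omega(\eta)=\int e^{-8\norm{\eta-x}^2/T}\,d\rho(x)$ for a positive
measure $\rho$. Thus $e^{8\norm\eta^2/T}\Theta_\omega(\eta)$ is the Laplace
transform of a positive measure. It is therefore log-convex, which is (iii).
\end{proof}

\section{Treatment of the renormalized model}\label{sec:bound}

Fix $\eta\in\R^\Lambda$. By Lemma~\ref{lem:decomp}(i), $\Theta$ is the sum of
$\Theta_\omega$ over the complete histories, so
\[
 \bbP(\omega)=\Theta_\omega(\eta)/\Theta(\eta)
\]
defines a probability measure on them. For an incomplete $\omega$, the same
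ratio is the probability that the history begins with $\omega$. Hence,
\emph{given all earlier outcomes, a test of rank $k$ fails with probability at
most $\varepsilon_k$.}

\subsection{Sparseness of the remaining sites}

Call a set \emph{$L$-separated} if its points are at mutual distances greater
than $L$.

\begin{claim}\label{claim:sparse}
For $k\ge1$ and every finite $L_k$-separated set $S\subset\Z^2$,
\[
 \bbP(S\subset A_k)\le L_k^{-8|S|}.
\]
\end{claim}

\begin{proof}
A site belongs to $A_1$ only if it failed at stage $0$, and
$\varepsilon_0\le L_1^{-8}$. This settles $k=1$.

Assume the claim for $k$, let $S$ be $L_{k+1}$-separated, and suppose that
$S\subset A_{k+1}$. Let $S'$ consist of the sites of $S$ that lie in no island
of rank $k$. For $i\in S'$ the set $\{j\in A_k:|j-i|\le L_k\}$ is not an island,
so there is $j(i)\in A_k$ with
\[
 L_k<|j(i)-i|\le L_k+L_{k+1}/4\le L_{k+1}/3.
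\]
There are at most $L_{k+1}^2$ possible values for each $j(i)$. For any choice of
them, $S'\cup j(S')$ is an $L_k$-separated set of $2|S'|$ sites, so it lies in
$A_k$ with probability at most $L_k^{-16|S'|}$.

The sites of $S\setminus S'$ lie in distinct islands of rank $k$, all of which
must be tested and fail. Given the stages before $k$, which determine $A_k$ and
$S'$, this has probability at most $\varepsilon_k^{|S\setminus S'|}$. Summing
over $S'$ and $j$, we obtain
\[
 \bbP(S\subset A_{k+1})
 \le\big(L_{k+1}^2L_k^{-16}+\varepsilon_k\big)^{|S|}
 =\big(2L_k^{-13}\big)^{|S|}\le L_{k+1}^{-8|S|}.\qedhere
\]
\end{proof}

\subsection{Lower bound for the Gaussian model}

\begin{claim}\label{claim:approx}
For every $\sigma\in\R^\Lambda$ one can choose $\psi_\omega\in V_\omega$, for
each complete history $\omega$, so that
\[
 \bbE\norm{\sigma-\psi_\omega}^2\le\tfrac1{32}\norm{\nabla\sigma}^2.
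\]
\end{claim}

\begin{proof}
Take $\psi_\omega=\sum_I\sigma_{z_I}\one_I$, where the sum is over the islands
that passed. If a site $i$ is removed at stage $0$, then
$\psi_\omega(i)=\sigma_i$. Suppose that $i$ is removed with an island $I$ of
rank $k\ge1$. Then $i\in A_k$, and $\psi_\omega(i)=\sigma_j$ for some
$j\in Q_I$: take $j=z_I$ if $I$ passed, and $j\in Q_I\setminus\Lambda$ if $I$ is
grounded. In both cases $|j-i|\le2r_k$. Hence
\[
 \bbE\norm{\sigma-\psi_\omega}^2
 \le\sum_{k\ge1}\ \sum_{|x|\le2r_k}\ \sum_{i\in\Lambda}
 \bbP(i\in A_k)\,(\sigma_i-\sigma_{i+x})^2.
\]
A vector $x\in\Z^2$ is a sum of at most $2|x|$ unit steps, so the triangle
inequality in $\ell^2(\Z^2)$ gives
$\sum_i(\sigma_i-\sigma_{i+x})^2\le4|x|^2\norm{\nabla\sigma}^2$. By
Claim~\ref{claim:sparse}, the last display is thus at most
\[
 C\sum_{k\ge1}r_k^4L_k^{-8}\,\norm{\nabla\sigma}^2
 =C\sum_{k\ge1}L_k^{-3}\,\norm{\nabla\sigma}^2
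 \le\tfrac1{32}\norm{\nabla\sigma}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Differentiating the finite sum $\Theta=\sum_\omega\Theta_\omega$ twice gives
\[
 \partial_\sigma^2\ln\Theta(\eta)
 =\bbE\big[\partial_\sigma^2\ln\Theta_\omega(\eta)\big]
 +\Var_{\bbP}\big(\partial_\sigma\ln\Theta_\omega(\eta)\big).
\]
We drop the variance. By Lemma~\ref{lem:decomp}(ii), we may replace
$\partial_\sigma$ by $\partial_{\sigma-\psi_\omega}$ inside the expectation.
Lemma~\ref{lem:decomp}(iii) and Claim~\ref{claim:approx} then yield
\[
 \partial_\sigma^2\ln\Theta(\eta)
 \ge-\frac{16}T\,\bbE\norm{\sigma-\psi_\omega}^2
 \ge-\frac1{2T}\norm{\nabla\sigma}^2,
\]
which is \eqref{eq:goal}.
\end{proof}

\section{\texorpdfstring{Proof of the result for $p$-SOS models}
{Proof of the result for p-SOS models}}\label{sec:SOS}

\subsection{Gaussian mixtures}

Let $T$ be as in Theorem~\ref{thm:gauss}. The next lemma concerns the weight of
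a single edge, and is proved in Appendix~\ref{app:mixture}.

\begin{lemma}\label{lem:mixture}
There is $\beta_1\in(0,1)$ such that for all $0<\beta\le\beta_1$, $0<p\le2$ and
$a\in\R$, there is a finite positive measure $\rho$ on $\R$ with
\[
 e^{-\beta|n+a|^p}=e^{-n^2/2T}\int e^{sn}\,d\rho(s)
 \qquad\text{for all }n\in\Z.
\]
\end{lemma}

\subsection{\texorpdfstring{Lower bound for $p$-SOS models}
{Lower bound for p-SOS models}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\lfloor(\beta_1/\beta)^{1/p}\rfloor\ge1$. Then $\beta m^p\le\beta_1$, and
since $T\ge8$,
\begin{equation}\label{eq:m}
 m^2T/2\ge(2m)^2\ge1/\beff.
\end{equation}
On $\Lambda$, write $\phi=\zeta+y+mn$ with $y\in\{0,\dots,m-1\}^\Lambda$ and
$n\in\Z^\Lambda$. Orient the edges $e$ that meet $\Lambda$ arbitrarily. Given
$y$, there are real numbers $a_e$ such that the law of $n$ is proportional to
\[
 \prod_ee^{-\beta m^p|\nabla_en+a_e|^p}
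 =e^{-\norm{\nabla n}^2/2T}\int e^{\sum_es_e\nabla_en}\prod_ed\rho_e(s_e),
\]
where the measures $\rho_e$ come from Lemma~\ref{lem:mixture}. The last exponent
is linear in $n$, so it equals $h\cdot n$ for some $h=h(s)\in\R^\Lambda$. The
law of $n$ given $y$ is thus a mixture of the measures $\gamma_h$. In other
words, we can couple $\phi$ with a random $h$ so that, given $(y,h)$, the field
$n$ has law $\gamma_h$. By Theorem~\ref{thm:gauss},
\[
 \Var_\mu(f\cdot\phi)\ge\bbE\big[\Var(f\cdot\phi\mid y,h)\big]
 \ge\frac{m^2T}2\,f\cdot Gf,
\]
and \eqref{eq:var} follows from \eqref{eq:m}.

Next, the function $t\mapsto\ln\bbE[e^{tf\cdot\phi}\mid y,h]$ has second
derivative $m^2\Var_{\gamma_{h+tmf}}(f\cdot n)$. For every $t$ this is at least
$f\cdot Gf/\beff$, again by Theorem~\ref{thm:gauss} and \eqref{eq:m}.
Integrating twice gives
\[
 \bbE\big[e^{f\cdot\phi}\mid y,h\big]
 \ge\exp\Big(\bbE[f\cdot\phi\mid y,h]+\frac1{2\beff}\,f\cdot Gf\Big).
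\]
Taking expectations and applying Jensen's inequality proves \eqref{eq:exp}.
\end{proof}

\appendix

\section{Spin wave construction}\label{app:waves}

The function $u_I$ will be a logarithmic cut-off for the metric in which the
smaller boxes are contracted to points. We first check that this contraction
shortens long distances only by a bounded factor.

Fix a complete history. Call an edge \emph{$k$-covered} if some box of rank at
most $k$ contains both its endpoints. Let $d_k(i,j)$ be the least number of
steps along edges that are not $k$-covered, among all nearest-neighbour paths
from $i$ to $j$ in $\Z^2$.

\begin{claim}\label{claim:metric}
If $k\ge0$ and $|i-j|\ge L_{k+1}$, then $d_k(i,j)\ge|i-j|/4$.
\end{claim}

\begin{proof}
Let $\ell\ge1$ be an integer. A path from $i$ to $j$ crosses each of the annuli
\[
 \{x:(s-1)\ell\le|x-i|\le s\ell\},\qquad s=1,\dots,\lfloor|i-j|/\ell\rfloor.
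\]
As the $s$-th crossing we take the piece that ends at the first visit to radius
$s\ell$ and starts at the last previous visit to radius $(s-1)\ell$. These
pieces share no step. Each stays in its annulus and has endpoints at distance at
least $\ell$.

Put $\ell_k=\lfloor L_{k+1}/10\rfloor$ and
$\alpha_k=\ell_k^{-1}\min\{d_k(i,j):|i-j|\ge\ell_k\}$. No edge is $0$-covered,
so $\alpha_0=1$. For $k\ge1$ and $|i-j|\ge\ell_k$, consider the first
$\lfloor\ell_k/\ell_{k-1}\rfloor$ annuli of width $\ell_{k-1}$ around $i$. Their
union has diameter at most $L_{k+1}/5$, so by \eqref{eq:sep} it meets at most
one box of rank $k$. That box meets at most $2r_k/\ell_{k-1}+2$ of the annuli.
In each of the others, every $k$-covered edge is $(k-1)$-covered, so the
crossing costs at least $\alpha_{k-1}\ell_{k-1}$. Therefore
\[
 \alpha_k\ge\alpha_{k-1}\,\frac{\ell_k-2r_k-3\ell_{k-1}}{\ell_k}
 \ge\alpha_{k-1}\big(1-CL_k^{-1/4}\big).
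\]
As $L_0$ is large, $\alpha_k\ge1/2$ for all $k$. Finally, for
$|i-j|\ge L_{k+1}$, the annuli of width $\ell_k$ give
$d_k(i,j)\ge\lfloor|i-j|/\ell_k\rfloor\,\ell_k/2\ge|i-j|/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:waves}]
Let $D(i)=d_{k-1}(z_I,i)$ and $\lambda=\ln\frac{r_k}{32L_k}\ge\frac15\ln L_k$.
Define $u_I=\chi\circ D$, where
\[
 \chi(s)=\begin{cases}
 1&\text{if }s\le4L_k,\\
 \lambda^{-1}\ln\frac{r_k}{8s}&\text{if }4L_k\le s\le r_k/8,\\
 0&\text{if }s\ge r_k/8.
 \end{cases}
\]
On $I$ we have $D\le2\diam I\le4L_k$. By Claim~\ref{claim:metric},
$D(i)\ge|i-z_I|/4$ whenever $|i-z_I|\ge L_k$. This gives (a), and in particular
$u_I$ is supported in $Q_I\subset\Lambda$. The function $D$ is constant on each
box of rank less than $k$, which gives (b).

For (c), take an edge $\{i,j\}$ and let $t=\min(|i-z_I|,|j-z_I|)$. We have
$|D(i)-D(j)|\le1$, and $|\chi'(s)|\le1/(\lambda\max(s,L_k))$ wherever $\chi'$
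exists. With the lower bound on $D$, this yields
\[
 |u_I(i)-u_I(j)|\le\frac4{\lambda\max(t,L_k)}.
\]
There are at most $C(t+1)$ edges for each value of $t$, and only $t\le r_k$
contributes. Hence
$\norm{\nabla u_I}^2\le C\lambda^{-2}\ln r_k\le C_1/\ln L_k$.
\end{proof}

\section{Mixture representation}\label{app:mixture}

\begin{proof}[Proof of Lemma~\ref{lem:mixture}]
Let $\mathcal M$ be the class of real functions on $\Z$ of the form
$n\mapsto\int e^{sn}d\rho(s)$ with $\rho\ge0$. It is closed under products, by
convolving the measures. It contains $e^{c_2n^2+c_1n+c_0}$ when $c_2\ge0$, with
$\rho$ a multiple of a Gaussian or Dirac measure. Put $c=1/(4T)$. We must show
that $e^{2cn^2-\beta|n+a|^p}\in\mathcal M$.

For $0<p\le2$, the function $t\mapsto e^{-\beta t^{p/2}}$ is the Laplace
transform of a random variable $\kappa\ge0$. This variable is positive stable if
$p<2$ \cite[Section XIII.6]{F71}, and constant if $p=2$. Thus
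$e^{-\beta|x|^p}=\bbE e^{-\kappa x^2}$ for all $x\in\R$. Taking $x=1$ gives
\[
 (1-e^{-c})\,\bbP(\kappa>c)\le1-e^{-\beta}\le\beta.
\]
So $\delta=\bbP(\kappa>c)/\bbP(\kappa\le c)$ tends to $0$ with $\beta$,
uniformly in $p$. Let $B(x)=\bbE[e^{-\kappa x^2};\kappa\le c]$. Then
\[
 0\le e^{-\beta|x|^p}-B(x)\le\bbP(\kappa>c)\,e^{-cx^2}\le\delta B(x).
\]
Hence there is $b:\Z\to[0,\delta]$ such that
\[
 e^{2cn^2-\beta|n+a|^p}
 =\bbE\big[e^{cn^2-\kappa(n+a)^2};\kappa\le c\big]\cdot e^{cn^2}\big(1+b(n)\big).
\]
The first factor is a mixture of functions $e^{c_2n^2+c_1n+c_0}$ with
$c_2=c-\kappa\ge0$, so it belongs to $\mathcal M$.

For the second factor, let $g(n)=e^{-cn^2}$. The Fourier series
$\hat g(t)=\sum_ng(n)e^{2\pi\mathrm int}$ is the density of a Gaussian variable
modulo one, so it is smooth, even and strictly positive. The Fourier
coefficients of $1/\hat g$ therefore form a real summable sequence $\tilde g$,
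which depends only on $T$ and satisfies $g*\tilde g=\one_{\{0\}}$. The bounded
sequence $w=\tilde g*(1+b)$ satisfies
\[
 w\ge\frac1{\hat g(0)}-\delta\sum_{n\in\Z}|\tilde g(n)|\ge0
\]
for all $\beta\le\beta_1$, if $\beta_1$ is small enough in terms of $T$ alone.
Since $1+b=g*w$, we conclude that
\[
 e^{cn^2}\big(1+b(n)\big)=\sum_{l\in\Z}w(l)\,e^{-cl^2}e^{2cln}\in\mathcal M.
 \qedhere
\]
\end{proof}

\end{document}
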